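\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}[1]{\nabla_{(#1)}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the lifespan theorem]{A short proof of the lifespan
theorem for constrained surface diffusion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy, Wheeler and Williams bounded the existence time of a constrained surface
diffusion flow in $\R^3$ or $\R^4$ from below in terms of the initial
concentration of curvature. We give a short proof of their theorem, based on
$L^2$ estimates with an exponential weight that does not move with time. One
argument covers every dimension $n\ge2$. It needs no bound on area, and its
constants depend only on $n$.
\end{abstract}

\maketitle

\section{Introduction.}

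A constrained surface diffusion flow is a family of immersions
$f_t=f(\cdot,t):M^n\to\R^{n+1}$ of a closed oriented manifold which moves by
\begin{equation}\label{CSD}\tag{CSD}
\frac{\partial}{\partial t}f=(\Delta H+h)\nu .
\end{equation}
Here $\nu$ is the unit normal, $H$ is the mean curvature, and the constraint $h$
is a function of time on an interval $I$ with left endpoint $0\in I$. Solutions
are understood to be $C^1$ in time with values in $C^\infty(M,\R^{n+1})$. The
maximal time of existence is defined through the following standard fact.

\begin{thm}[Short time existence]\label{ste}
Given a smooth immersion $f_0$ and $h\in C^1(I)$, equation \eqref{CSD} has a
unique maximal solution $f:M\times[0,T)\to\R^{n+1}$ starting from $f_0$, and
$T>0$.
\end{thm}

This comes from the theory of quasilinear parabolic equations, once $f_t$ is
written as a normal graph over $f_0$. See \cite{EMS,MM}, and
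\cite[Section 1]{MWW} for this formulation. Our subject is the lifespan theorem
of McCoy, Wheeler and Williams \cite[Theorem 2]{MWW}, which we prove in the
following stronger form.

\begin{thm}[Lifespan Theorem]\label{main}
For every $n\ge2$ there are $\epsilon_0>0$ and $c\ge1$, depending only on $n$,
with the following property. Let $f:M^n\times[0,T)\to\R^{n+1}$ be a maximal
solution of \eqref{CSD}, and let $\rho>0$ satisfy
\begin{equation}\label{small0}
\epsilon:=\sup_{x\in\R^{n+1}}\int_{f_0^{-1}(B_\rho(x))}|A|^n\,d\mu_0
\le\epsilon_0 .
\end{equation}
Let $t_*>0$ be any time with
\[
[0,t_*]\subset I,\qquad t_*\le\rho^4,\qquad
t_*^{3/4}\|h\|_{\infty,[0,t_*]}\le1 .
\]
Then $T\ge t_*$, the flow is smooth up to and including time $t_*$, and for all
$x\in\R^{n+1}$ and $0\le t\le t_*$ we have
\begin{align}
\int_{f_t^{-1}(B_\rho(x))}|A|^n\,d\mu_t&\le c\,\epsilon,\label{ball}\\
\int_M|A|^ne^{-|f_t-x|/\rho}\,d\mu_t
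&\le c\int_M|A|^ne^{-|f_0-x|/\rho}\,d\mu_0 .\label{weighted}
\end{align}
\end{thm}

The theorem in \cite{MWW} concerns $n\in\{2,3\}$ and bounded $h$, and for $n=3$
it assumes a bound on the area along the flow. To recover it, take
\[
t_*=\rho^4/c',\qquad c'=\max\big\{c,\ (\rho^3\|h\|_{\infty,I})^{4/3}\big\}.
\]
The time must depend on $h$, because a sphere of radius $R$ disappears at time
$R/\Lambda$ when $h\equiv-\Lambda$.

One point of notation needs comment. In \cite{MWW} the right side of
\eqref{ball} is printed as $c\epsilon(x)$, where $\epsilon(x)$ is the integral in
\eqref{small0}. This has to be read as a supremum over centres, which is also the
quantity that the proof there works with. Indeed, for $h\equiv1$ a large sphere
expands at once into a ball that initially touches it from outside, and such a
ball has $\epsilon(x)=0$. Estimate \eqref{weighted} shows that a comparison at
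each separate centre does hold if the ball is given an exponential tail.

Surface diffusion, the case $h\equiv0$, goes back to Mullins \cite{Mu}. The model
for lifespan theorems in fourth order is that of Kuwert and Sch\"atzle \cite{KS2}
for the Willmore flow of surfaces, which builds on Struwe's work on harmonic maps
\cite{Stw}. Their method was adapted to \eqref{CSD} in \cite{MWW}. Wheeler
\cite{W} then replaced the area bound for $n=3$ by an additional assumption on
the concentration of $|A|^2$. Bernard, Wheeler and Wheeler \cite{BWW} reached
$n=4$ for a class of flows that includes surface diffusion, assuming small
concentration of $|A|^4+|\nabla A|^2$. There are also approaches through linear
parabolic theory, with different hypotheses. Koch and Lamm \cite{KL} start from
graphs of small slope, and Blatt and Schlierf \cite{BS}, for the Willmore flow
with boundary, start from a H\"older bound on the normal.

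The proofs in \cite{KS2,MWW,W,BWW} rest on a common set of tools: $L^p$
interpolation inequalities for products of tensors, a multiplicative Sobolev
inequality for each dimension, an $L^\infty$ Sobolev inequality with a mean
curvature term, and a chain of nested cutoff functions. For $n=3$, the passage
from $L^2$ back to $L^3$ in \cite{MWW} also uses a constant that depends on
derivatives of the initial curvature.

We replace these tools by one elementary lemma on hypersurfaces of bounded
curvature and one application of the Michael--Simon inequality. This is possible
because our continuity argument carries finitely many pointwise bounds
$|\D{j}A|\le\delta t^{-(j+1)/4}$ along with the small concentration. These bounds
make the higher order estimates linear, and they give $f_t$ bounded geometry at
the scale $r=t^{1/4}$. We build an intrinsic exponential weight at that scale and
keep it fixed on the whole of $[0,t]$. The weighted $L^2$ estimate then yields
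\begin{equation}\label{idea}
|A|^n(p,t)\le Cr^{-n}\int_M|A|^n(q,0)\,e^{-2d_t(p,q)/r}\,d\mu_0(q),
\end{equation}
where $d_t$ is the intrinsic distance at time $t$, and there are similar bounds
for derivatives. Taking the supremum over $p$ recovers the pointwise bounds.
Integrating over $p$ recovers the small concentration.

Several ingredients are borrowed. Absorbing the nonlinear terms by the
Michael--Simon inequality is the idea of \cite{KS2}, and our
Proposition~\ref{critical} is a weighted form of the corresponding estimates in
\cite{KS2,MWW}. Smoothing by time-weighted energies appears in \cite{KS1,Str}.
Streets \cite[Section 4]{Str} fixes a cutoff function at the final time and
controls its derivatives through the evolution of the metric. Exponential weights
for higher order linear equations are the method of Davies \cite{D}; see He
\cite{He} for the biharmonic heat equation on manifolds. Pairing a critical norm
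with scale-invariant decay goes back to Kato \cite{K}, and is used for the Ricci
flow by Chan, Chen and Lee \cite{CCL}. Our contribution is the estimate
\eqref{idea}, obtained without any area hypothesis, and its use to propagate the
$L^n$ norm.

Section 2 fixes notation and proves two lemmas about a single immersion. Section 3
derives the weighted energy estimates and a criterion for extending the flow. In
Section 4 we prove \eqref{idea}, and in Section 5 we deduce Theorem~\ref{main}.
Section 6 comments on related flows.

\section{Notation and preliminary results.}

We write $g$, $\Gamma$, $d\mu$, $d$ and $A$ for the induced metric, its
Christoffel symbols, its measure, its distance function and the second
fundamental form. A subscript $t$ indicates the time. The $k$-th covariant
derivative is $\D{k}$, and our signs are fixed by $\D2f=-A\nu$ and
$H=\operatorname{tr}A$. As in \cite{Ha}, $S*S'$ is a universal linear combination
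of contractions of $S\otimes S'$. The symbol $P_j^k(A)$ denotes a sum of terms
$\D{k_1}A*\dots*\D{k_j}A$ with $k_1+\dots+k_j=k$.

Unless stated otherwise, constants $C$ depend only on $n$ and the number of
derivatives involved, and ``small'' means below a positive threshold depending
only on $n$. We take $M$ to be connected until Section 5.

The Michael--Simon inequality \cite{MS} states that, for a closed immersed
hypersurface and $0\le v\in C^1(M)$,
\[
\|v\|_{L^{n/(n-1)}}\le C\int_M\big(|\nabla v|+|H|v\big)\,d\mu .
\]
It enters only through the next lemma.

\begin{lem}\label{absorb}
Suppose that $\delta$ is small and
\begin{equation}\label{small}
\int_{f^{-1}(B_1(x))}|A|^n\,d\mu\le\delta^n\qquad\text{for all }x\in\R^{n+1}.
\end{equation}
Then $\int_M|A|u\,d\mu\le C\delta\int_M(|\nabla u|+u)\,d\mu$ whenever
$0\le u\in C^1(M)$.
\end{lem}

\begin{proof}
Take a smooth partition of unity $\{\zeta_i\}$ on $\R^{n+1}$, subordinate to unit
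balls, with $\sum|D\zeta_i|\le C$. For $v_i=u\,\zeta_i\circ f$, the H\"older and
Michael--Simon inequalities give
\[
\int_M|A|v_i\,d\mu\le\delta\|v_i\|_{L^{n/(n-1)}}
\le C\delta\int_M\big(|\nabla v_i|+|A|v_i\big)\,d\mu .
\]
Absorb the last term and sum over $i$.
\end{proof}

The second lemma collects standard consequences of a curvature bound.

\begin{lem}\label{geom}
Suppose that $|A|\le1/n$ on $M$, and let $p\in M$.
\begin{enumerate}
\item[(i)] We have $\int_Me^{-d(p,\cdot)}\,d\mu\le C$.
\item[(ii)] Every smooth tensor $S$ satisfies
$|S|^2(p)\le C\sum_{i=0}^n\int_{\{d(p,\cdot)<1\}}|\D{i}S|^2\,d\mu$.
\item[(iii)] There is a smooth function $\phi$ on $M$ with
\[
C^{-1}e^{-2d(p,\cdot)}\le\phi\le Ce^{-2d(p,\cdot)},\qquad
|\nabla\phi|+|\D2\phi|\le C\phi .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the Gauss equation the sectional curvatures are at least $-n^{-2}$. By volume
comparison, an intrinsic ball of radius $R$ has measure at most $Ce^{(n-1)R/n}$.
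This proves (i).

For $z\in M$ let $y$ be the orthogonal projection of $f-f(z)$ onto the tangent
plane at $z$. Within distance $1$ of $z$ the normal turns through an angle of at
most $\frac12$, so there $\frac12|v|\le|dy(v)|\le|v|$ for all tangent vectors
$v$. Lifting radial segments shows that $y$ restricts to a chart from a
neighbourhood $U_z$ of $z$ onto the disc $\{|y|<\frac12\}$, and that
\[
\{d(z,\cdot)<\tfrac12\}\subset U_z\subset\{d(z,\cdot)<1\}.
\]
Since $|\nabla|S||\le|\nabla S|$, the Euclidean Sobolev inequality in this chart
gives
\[
\|S\|_{L^{b}(U_z)}\le C\big(\|S\|_{L^a(U_z)}+\|\nabla S\|_{L^a(U_z)}\big),
\qquad \frac1b=\frac1a-\frac1{2n},\quad 2\le a\le 2n.
\]
Exactly $n$ such steps lead from $L^2$ to $L^\infty$, which proves (ii).

Compose $y|_{U_z}$ with a fixed bump function and extend by zero. As
$|\D2y|\le|A|$, this gives a function $0\le\chi_z\le1$, supported in $U_z$ and
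equal to $1$ on $\{d(z,\cdot)\le\frac14\}$, with
$|\nabla\chi_z|+|\D2\chi_z|\le C$. Let $\{z_i\}$ be a maximal $\frac14$-separated
subset of $M$. Every point is within distance $\frac14$ of some $z_i$ and, by the
Bishop--Gromov inequality, within distance $1$ of at most $C$ of them. Hence
$\phi=\sum_ie^{-2d(p,z_i)}\chi_{z_i}$ satisfies (iii).
\end{proof}

\section{Evolution of weighted integrals of curvature.}

Let $f$ solve \eqref{CSD} and put $F=\Delta H+h$. The usual formulae for a normal
variation \cite{HP} read
\begin{equation}\label{var}
\begin{aligned}
\partial_tg&=2FA,&\qquad \partial_t\Gamma&=\nabla F*A+F*\nabla A,\\
\partial_td\mu&=FH\,d\mu,&\qquad \partial_tA&=-\D2F+FA*A .
\end{aligned}
\end{equation}
Let $\phi>0$ be a smooth function on $M$, \emph{independent of time}, and let
$\lambda=\lambda(t)\ge1$ be such that, with respect to $g_t$,
\begin{equation}\label{phi}\tag{$\phi$}
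|\nabla\phi|\le\lambda\phi,\qquad|\D2\phi|\le\lambda^2\phi .
\end{equation}
We study the energies
\[
E_k(t)=\int_M|\D{k}A|^2\phi\,d\mu_t .
\]
One integration by parts gives
$E_{k+1}\le C\sqrt{E_kE_{k+2}}+\lambda\sqrt{E_kE_{k+1}}$, and therefore
\begin{equation}\label{interp}
\lambda^2E_{k+1}\le\theta E_{k+2}+C\theta^{-1}\lambda^4E_k
\qquad\text{for }0<\theta\le1.
\end{equation}

\begin{lem}\label{energy}
For every $k\ge0$,
\[
E_k'+\tfrac32E_{k+2}\le C\lambda^4E_k
+\int_M\big(P_3^{k+2}(A)+hP_2^k(A)\big)*\D{k}A\;\phi\,d\mu .
\]
\end{lem}

\begin{proof}
Put $S=\D{k}A$. By \eqref{var} and induction on $k$,
\[
\partial_tS=-\D{k+2}\Delta H+P_3^{k+2}(A)+hP_2^k(A).
\]
The Riemann tensor has the form $A*A$, and $\nabla A$ is totally symmetric by the
Codazzi equations. So $\D{k+4}A$ is totally symmetric up to terms $P_3^{k+2}(A)$,
and any two of its double traces agree up to such terms. We may thus replace
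$\D{k+2}\Delta H$ by $\nabla^j\nabla^i\nabla_i\nabla_jS$.

Differentiating the metric and the measure in $E_k$ produces terms $FA*S*S$, which
have the form allowed in the statement. After two integrations by parts, the
leading term of $E_k'$ is
\[
-2\int_M\big\langle\D2S,\D2(\phi S)\big\rangle\,d\mu
\le-2E_{k+2}+C\sqrt{E_{k+2}}\,\big(\lambda^2E_{k+1}+\lambda^4E_k\big)^{1/2}.
\]
Young's inequality and \eqref{interp} finish the proof.
\end{proof}

As is familiar from energy methods for nonlinear equations, pointwise bounds on
half of the derivatives make the estimate linear.

\begin{prop}\label{smooth}
Let $m\ge1$ and $\tau>0$. Suppose that $\lambda$, $|h|$ and
$|A|,\dots,|\D{m}A|$ are at most $K$ during $J=[t_1-\tau,t_1]$. Then
\[
E_k(t_1)\le C(n,m,K,\tau)\,\sup_JE_0\qquad\text{for }0\le k\le2m-2 .
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $m$, $K$ and $\tau$. Let $k\le2m-2$. A term
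of $P_3^{k+2}(A)$ or $P_2^k(A)$ contains at most $2m$ derivatives, so at most one
of its factors has order greater than $m$. Hence
$|P_3^{k+2}(A)+hP_2^k(A)|\le C\sum_{j\le k+2}|\D{j}A|$, and Lemma~\ref{energy}
gives
\[
E_k'+\tfrac54E_{k+2}\le C(E_0+\dots+E_{k+1}).
\]
By \eqref{interp} and induction on $j$, we have
$E_j\le\theta E_{j+1}+C_\theta E_0$ for every $\theta>0$. It follows that
$E_k'+E_{k+2}\le CE_0$. With $s=t-t_1+\tau$ we obtain
\[
\frac{d}{dt}\sum_{j=0}^{m-1}\frac{s^j}{j!}E_{2j}
\le\sum_{j=0}^{m-1}\frac{s^j}{j!}\big(E_{2j}'+E_{2j+2}\big)\le CE_0 .
\]
Integration over $J$ proves the claim for even $k$, and \eqref{interp} gives it
for odd $k$.
\end{proof}

\begin{cor}\label{extend}
Suppose that $T<\infty$ and that $h$ and $|A|,\dots,|\D{n+3}A|$ are bounded on
$M\times[0,T)$. Then $f_t$ converges in $C^\infty$ to an immersion as $t\to T$.
\end{cor}

\begin{proof}
After a parabolic rescaling (see \eqref{scale}) we have $|A|\le1/n$. Since
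$|\partial_tg|$ is bounded, the metrics $g_t$ are uniformly equivalent. So with
$\phi=\lambda=1$ the energy $E_0$ is bounded. Suppose that the derivatives of $A$
up to some order $m\ge n+3$ are bounded. Then $m+1+n\le2m-2$, so
Proposition~\ref{smooth} with $\tau=T/2$ and Lemma~\ref{geom}(ii) bound
$|\D{m+1}A|$ on $[T/2,T)$. On $[0,T/2]$ it is bounded by compactness. By induction
all derivatives of $A$ are bounded, and hence so are all covariant derivatives of
$\partial_t\Gamma$ and of $\partial_tf=F\nu$.

We finish in the usual way \cite{Ha,KS2}, working in a fixed finite atlas. If the
coordinate derivatives of $\Gamma$ of order less than $k$ are bounded, then those
of $\partial_t\Gamma$ and $\partial_tf$ of order $k$ are bounded. Integration in
time then bounds those of $\Gamma$ of order $k$. By induction $\partial_tf$ is
bounded in every $C^k$, so $f_t$ converges smoothly. The limit is an immersion
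because the metrics are uniformly equivalent.
\end{proof}

\section{Estimates with small concentration of curvature.}

Small concentration makes the lowest order estimate linear as well.

\begin{prop}\label{critical}
If $\delta$ is small, then at any time at which \eqref{small} holds and $|h|\le1$
we have
\[
E_0'+E_2\le C\lambda^4E_0 .
\]
\end{prop}

\begin{proof}
Put
\[
X=\int_M|A|^6\phi\,d\mu,\qquad Y=\int_M|\nabla A|^3\phi\,d\mu,\qquad
Z=E_2+\lambda^4E_0 ,
\]
and note that $\lambda^{6-i}|A|^i\le|A|^6+\lambda^4|A|^2$ for $2\le i\le6$.
Integration by parts and Young's inequality give
\[
Y\le C\int_M\big(|A||\nabla A||\D2A|+\lambda|A||\nabla A|^2\big)\phi\,d\mu
\le\tfrac12Y+C(X+Z).
\]
Lemma~\ref{absorb} with $u=|A|^5\phi$ gives
\[
X\le C\delta\int_M\big(|A|^4|\nabla A|+\lambda|A|^5\big)\phi\,d\mu
\le C\delta(X+Y+Z).
\]
For small $\delta$ these imply $X\le C\delta Z$ and $Y\le CZ$. By H\"older's
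inequality, the integral in Lemma~\ref{energy} with $k=0$ is at most
\begin{multline*}
C\int_M\big(|A|^3|\D2A|+|A|^2|\nabla A|^2+|A|^3\big)\phi\,d\mu\\
\le C\big(X^{1/2}E_2^{1/2}+X^{1/3}Y^{2/3}+X^{1/4}E_0^{3/4}\big)
\le C\delta^{1/4}Z .
\end{multline*}
It remains to require $C\delta^{1/4}\le\frac12$.
\end{proof}

We come to the main estimate, which is \eqref{idea} at unit scale.

\begin{prop}\label{kernel}
There is a $\delta=\delta(n)\in(0,1/n]$ with the following property. Let $f$ solve
\eqref{CSD} on $[0,1]$ with $|h|\le1$. Suppose that \eqref{small} holds at every
time and that
\begin{equation}\label{decay}
|\D{j}A|\le\delta\,t^{-(j+1)/4}\qquad\text{for }0<t\le1,\quad0\le j\le n+3 .
\end{equation}
Then for all $p\in M$ and $0\le j\le n+3$,
\[
|\D{j}A|^n(p,1)\le C\int_M|A|^n(q,0)\,e^{-2d_1(p,q)}\,d\mu_0(q).
\]
\end{prop}

\begin{proof}
Let $\phi$ be the function given by Lemma~\ref{geom}(iii) for the immersion $f_1$
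and the point $p$. We use it as the weight at all times, and write $E=E_0(0)$.

\emph{Step 1: the weight at earlier times.}
By \eqref{var} and \eqref{decay},
\[
|\partial_tg|\le C\delta t^{-1},\qquad|\partial_t\Gamma|\le C\delta t^{-5/4}.
\]
The one-form $\nabla\phi$ does not depend on time, and
$\partial_t\D2\phi=\partial_t\Gamma*\nabla\phi$. Therefore
$\psi=t^{-1/2}|\nabla\phi|^2+|\D2\phi|^2$ satisfies, for small $\delta$,
\[
|\partial_t\psi|\le\Big(\frac12+C\delta\Big)\frac{\psi}{t}
\le\frac23\,\frac{\psi}{t}.
\]
So $t^{2/3}\psi(\cdot,t)\le\psi(\cdot,1)\le C\phi^2$, and \eqref{phi} holds with
$\lambda=Ct^{-1/6}$.

\emph{Step 2: a bound by the initial $L^2$ energy.}
The function $\lambda^4=Ct^{-2/3}$ is integrable on $(0,1]$.
Proposition~\ref{critical} and Gronwall's inequality therefore give
\begin{equation}\label{gronwall}
\sup_{[0,1]}E_0+\int_0^1E_2\,dt\le CE .
\end{equation}
Proposition~\ref{smooth} on $[\frac12,1]$, with $m=n+3$, now shows that
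$E_k(1)\le CE$ for $k\le2n+4$. We have $\phi\ge C^{-1}$ on $\{d_1(p,\cdot)<1\}$,
so Lemma~\ref{geom}(ii) yields $|\D{j}A|^2(p,1)\le CE$ for $j\le n+3$. The left
side is also at most $1$, by \eqref{decay}. Hence
\begin{equation}\label{point}
|\D{j}A|^2(p,1)\le\frac{CE}{1+E}.
\end{equation}

\emph{Step 3: from $L^2$ to $L^n$.}
The weighted area $V(t)=\int_M\phi\,d\mu_t$ satisfies $V(1)\le C$ by
Lemma~\ref{geom}(i), and
\[
|V'|\le\int_M|H|\big(|\Delta H|+1\big)\phi\,d\mu\le V+C(E_0+E_2).
\]
Integrating backwards from $t=1$ and using \eqref{gronwall}, we find
$V(0)\le C(1+E)$. Put $Q=\int_M|A|^n\phi\,d\mu_0$. By H\"older's inequality,
\[
E\le Q^{2/n}V(0)^{1-2/n}\le CQ^{2/n}(1+E).
\]
Together with \eqref{point} this gives $|\D{j}A|^n(p,1)\le CQ$. The claim follows
because $\phi\le Ce^{-2d_1(p,\cdot)}$.
\end{proof}

\section{Proof of the lifespan theorem.}

For $r>0$, the rescaling
\begin{equation}\label{scale}
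\tilde f(\cdot,s)=r^{-1}f(\cdot,r^4s),\qquad\tilde h(s)=r^3h(r^4s)
\end{equation}
preserves \eqref{CSD} and the measure $|A|^nd\mu$. The statement of the theorem is
invariant under it, so we may assume that $\rho=1$, and then $t_*\le1$. Define
\[
\eta(x,t)=\int_M|A|^ne^{-|f_t-x|}\,d\mu_t .
\]
Then
\begin{equation}\label{compare}
\int_{f_t^{-1}(B_1(x))}|A|^n\,d\mu_t\le e\,\eta(x,t),\qquad
\eta(x,0)\le C\epsilon .
\end{equation}
The second inequality follows from \eqref{small0} by covering $\R^{n+1}$ with unit
balls centred on a lattice. Thus \eqref{weighted} implies \eqref{ball}. The
components of $M$ evolve independently and \eqref{weighted} is additive over them,
so we may again assume that $M$ is connected.

Fix $\delta$ as in Proposition~\ref{kernel} and set
\[
\Theta(t)=e\sup_{x\in\R^{n+1}}\eta(x,t)
+\sum_{j=0}^{n+3}\Big(t^{(j+1)/4}\max_M|\D{j}A|(\cdot,t)\Big)^n .
\]
The functions $e^{-|\,\cdot\,-x|}$ are uniformly bounded and uniformly Lipschitz,
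so $\Theta$ is continuous on $[0,T)$. By \eqref{compare}, $\Theta(0)\le C\epsilon$.
We claim that for $t\in(0,t_*]$ with $t<T$,
\begin{equation}\label{claim}
\Theta\le\delta^n\text{ on }[0,t]\quad\Longrightarrow\quad
\eta(\cdot,t)\le C\eta(\cdot,0)\ \text{ and }\ \Theta(t)\le C\epsilon .
\end{equation}

To see this, rescale by $r=t^{1/4}\le1$. Then
$|\tilde h|\le t_*^{3/4}\|h\|_{\infty,[0,t_*]}\le1$ on $[0,1]$, and the bound on
$\Theta$ gives \eqref{small} and \eqref{decay} for $\tilde f$. In the original
variables, Proposition~\ref{kernel} says that for $j\le n+3$,
\[
\big(r^{j+1}|\D{j}A|(p,t)\big)^n
\le C\int_M|A|^n(q,0)\,e^{-2d_t(p,q)/r}\,d\mu_0(q).
\]
At times $s\in(0,t]$ the speed is at most $Cs^{-3/4}$, so $|f_t-f_0|\le C$. Since
$|f_t(p)-f_t(q)|\le d_t(p,q)\le d_t(p,q)/r$, every $x\in\R^{n+1}$ satisfies
\[
|f_0(q)-x|\le|f_t(p)-x|+d_t(p,q)/r+C .
\]
Combining the last two displays, we obtain
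\begin{multline}\label{final}
e^{-|f_t(p)-x|}\big(r^{j+1}|\D{j}A|(p,t)\big)^n\\
\le C\int_M|A|^n(q,0)\,e^{-|f_0(q)-x|}\,e^{-d_t(p,q)/r}\,d\mu_0(q).
\end{multline}
The right side is at most $C\eta(x,0)\le C\epsilon$. Choosing $x=f_t(p)$ therefore
bounds the sum in $\Theta(t)$ by $C\epsilon$. Next take $j=0$ and any $x$, and
integrate \eqref{final} against $r^{-n}d\mu_t(p)$. By Lemma~\ref{geom}(i) for the
immersion $r^{-1}f_t$,
\[
r^{-n}\int_Me^{-d_t(p,q)/r}\,d\mu_t(p)\le C ,
\]
so Fubini's theorem gives $\eta(x,t)\le C\eta(x,0)\le C\epsilon$. This proves
\eqref{claim}.

Now choose $\epsilon_0=\epsilon_0(n)$ so that $C\epsilon_0<\delta^n$, both for the
constant in \eqref{claim} and for the constant in the bound on $\Theta(0)$. Then
there is no first time in $[0,t_*]\cap[0,T)$ at which $\Theta=\delta^n$. Hence
$\Theta<\delta^n$ on this whole interval, and \eqref{weighted} holds there by
\eqref{claim}.

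If $T>t_*$ we are done. Otherwise the bound on $\Theta$ controls
$|A|,\dots,|\D{n+3}A|$ on $[T/2,T)$, and Corollary~\ref{extend} shows that $f_t$
converges smoothly to an immersion $f_T$. If $T<t_*$, Theorem~\ref{ste} would
continue the flow from $f_T$, contrary to maximality. So $T=t_*$, and
\eqref{weighted} holds at time $t_*$ by continuity. \qed

\section{Concluding remarks.}

Before the flow is restarted in the last paragraph of the proof, the constraint
enters only through the bound $|h|\le t_*^{-3/4}$. The estimates and the smooth
convergence at time $T\le t_*$ therefore also hold for nonlocal constraints that
obey this bound along the flow. Whether a particular nonlocal constraint is
bounded is a separate question, studied in \cite[Section 3]{MWW}.

The proof also covers the speeds $F=\Delta H+P_3^0(A)+h$ discussed in
\cite[Section 7]{MWW}, among them that of the Willmore flow in $\R^3$.
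Lemma~\ref{energy} acquires a term $P_5^k(A)$ next to $P_3^{k+2}(A)$. In
Proposition~\ref{smooth} it is treated like the other terms, and in
Proposition~\ref{critical} it contributes $CX\le C\delta Z$. The bound for $|V'|$
gains the term $C\int_M|A|^4\phi\,d\mu\le Ct^{-1/2}E_0$, whose time integral is at
most $CE$. Nothing else changes.

\end{document}
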